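\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\partial}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Positive type II blow-up at the boundary]{Positive type II blow-up for the critical heat equation with Neumann and Robin conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
u_t=\Delta u+u^p\ \text{ in }\Omega\times(0,T),\qquad
\pp_\nu u+\beta u=0\ \text{ on }\pp\Omega\times(0,T),
\]
where $\Omega\subset\R^d$ is smooth and bounded and $\beta\ge0$. For the Sobolev exponent $p=\frac{d+2}{d-2}$ the known type II solutions of this equation change sign, and positive ones do not exist in $\R^d$ if $d\ge7$. We show that positive ones exist under the above boundary condition for every $d\ge5$. They blow up at any prescribed finite set of boundary points where $\beta$ exceeds an explicit multiple of the mean curvature. In particular they exist for the Neumann problem in every domain that is not mean convex. Blow-up by a single boundary bubble is impossible under the opposite inequality, and its rate is universal. We also find type II blow-up along spheres in a ball, for each supercritical exponent $p=\frac{n+2}{n-2}$ with $5\le n<d$.
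\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a smooth bounded domain with outer unit normal $\nu$, and let $p>1$, $\beta\ge0$. This paper is about singularities of the problem
\begin{equation}\label{P}
\begin{aligned}
u_t&=\Delta u+|u|^{p-1}u &&\text{in }\Omega\times(0,T),\\
\pp_\nu u+\beta u&=0&&\text{on }\pp\Omega\times(0,T).
\end{aligned}
\end{equation}
A continuous initial condition generates a classical solution, which exists as long as it stays bounded. Suppose that it becomes unbounded at a finite time $T$. One speaks of type I blow-up if
\[
(T-t)^{\frac1{p-1}}\|u(\cdot,t)\|_{L^\infty(\Omega)}
\]
stays bounded, as it does for the ODE $u'=u^p$, and of type II blow-up otherwise. Which case occurs depends on the position of $p$ with respect to the Sobolev exponent $p_S(d)=\frac{d+2}{d-2}$. Most of what is known concerns the whole space or the Dirichlet condition, and we recall these results first; see also \cite{QS}.

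\medskip
For $p<p_S(d)$ blow-up is of type I \cite{GK,GMS,MTZ}. For $p>p_S(d)$ there are positive solutions of type II. Radial ones were found in \cite{HV} above the Joseph--Lundgren exponent $p_{JL}(d)$, which equals $1+4/(d-4-2\sqrt{d-1})$ if $d\ge11$ and is infinite otherwise. For $p_S(d)<p<p_{JL}(d)$ they are excluded in the radial class \cite{MM}, but not in general. Del Pino, Musso and Wei \cite{DMW2} constructed a solution of the Dirichlet problem, with $d\ge7$ and $p=p_S(d-1)$, that concentrates on a circle in a concave part of the boundary. Collapsing tubes for $p=3$ are constructed in \cite{DMWZ}, and type II blow-up at space infinity for all $p>p_S(d)$ in \cite{QS2}.

\medskip
At $p=p_S(d)$, type II solutions were predicted in \cite{FHV} for $3\le d\le6$ and constructed in \cite{S,DMW1,H,DMWZZ}. All of them change sign. Wang and Wei \cite{WW} proved that for $d\ge7$ every positive solution blows up with type I rate in $\R^d$, and in the interior of a domain under the Dirichlet condition. They also showed that the energy then tends to $-\infty$, and conjectured that no continuation past $T$ exists. See \cite{X} for further work in high dimensions.

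\medskip
This leaves the question whether a \emph{positive} solution of the equation with $p=p_S(d)$ can blow up with type II rate at all. We prove that for problem \eqref{P} it can, in every dimension $d\ge5$, and that the mean curvature of the boundary decides where.

For $n\ge5$ let
\[
U(y)=\alpha_n(1+|y|^2)^{-\frac{n-2}2},\qquad \alpha_n=(n(n-2))^{\frac{n-2}4},
\]
be the Aubin--Talenti solution of $\Delta U+U^{p_S(n)}=0$ in $\R^n$, and set
\begin{equation}\label{cn}
Z_0=\tfrac{n-2}2U+y\cdot\nabla U,\qquad
I=\int_{\R^{n-1}}U(y',0)^2\,dy',\qquad
c_n=\frac{I}{\int_{\R^n}Z_0^2}.
\end{equation}
We denote by $H$ the sum of the principal curvatures of the boundary, with the sign that makes it positive for a ball.

\begin{theorem}\label{T1}
Let $d=n\ge5$ and $p=\frac{n+2}{n-2}$. Let $q_1,\dots,q_J$ be distinct points of $\pp\Omega$ such that
\[
\sigma_j:=\beta-\frac{n-2}{2(n-1)}H(q_j)>0 .
\]
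For every small $T>0$, problem \eqref{P} has a positive solution that blows up at time $T$ exactly at these points, with
\[
\lim_{t\to T}(T-t)^{\frac{n-2}2}\|u(\cdot,t)\|_{L^\infty(\Omega)}
=\alpha_n\big(c_n\min_j\sigma_j\big)^{-\frac{n-2}2}.
\]
The solution is bounded in $H^1(\Omega)$ as $t\to T$. It extends to an integral solution on a larger time interval, classical for $t\ne T$.
\end{theorem}

Since $\frac1{p-1}=\frac{n-2}4$, the blow-up is of type II. No symmetry is assumed. The theorem applies to the Neumann problem in every domain that is not mean convex, and to every domain when $\beta$ is large. Thus the type I bound, the collapse of the energy and the completeness of blow-up all fail for \eqref{P}. To our knowledge these are the first positive type II solutions of $u_t=\Delta u+u^{p_S(d)}$.

The same mechanism works at the higher critical exponents, even in a ball.

\begin{theorem}\label{T2}
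Let $\Omega$ be the unit ball of $\R^d$, where $d=n+k$, $n\ge5$, $k\ge1$. Let
\[
p=\frac{n+2}{n-2},\qquad \beta>\beta_*:=\frac{(n-2)(n-1+2k)}{2(n-1)}.
\]
For every small $T>0$, problem \eqref{P} has a positive solution whose blow-up set is a $k$-dimensional great sphere of $\pp\Omega$, with
\[
\lim_{t\to T}(T-t)^{\frac{n-2}2}\|u(\cdot,t)\|_{L^\infty(\Omega)}
=\alpha_n\big(c_n(\beta-\beta_*)\big)^{-\frac{n-2}2}.
\]
\end{theorem}

Here $p_S(d)<p<p_{JL}(d)$ whenever $k<2+2\sqrt{d-1}$.

\medskip
Near its singularities each of these solutions looks like half of a bubble
\[
U_{\la,\xi}(x)=\la^{-\frac{n-2}2}U\Big(\frac{x-\xi}\la\Big)
\]
centered on the boundary, whose scale $\la$ decreases to zero at a constant speed. Theorem \ref{T4} below is a converse: \emph{every} solution that blows up by one boundary bubble has this speed. Consequently no such solution exists if the inequality in Theorem \ref{T1} or \ref{T2} is reversed.

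\medskip
The role of the mean curvature in the stationary critical Neumann problem goes back to \cite{AM,W}, and a weighted sum of curvatures like the one in \eqref{sigma} appears in \cite{DMM}. Type II solutions for a critical nonlinear flux through a flat boundary are constructed in \cite{WYZZ,FWZ}. As in \cite{DMW2}, we use rotational symmetry to turn a supercritical equation into a critical one with a drift. Estimating a remainder through a Liouville theorem for the linearized flow is a device of the gluing method \cite{DDW}. For modulation near the bubble see \cite{CMR,WW}, and for the final topological argument see \cite{BK,MZ}.

\medskip
We do not treat $n=3,4$, where $Z_0\notin L^2(\R^n)$. Our results say nothing about positive solutions of the Cauchy and Dirichlet problems in dimensions $3$ to $6$. Theorem \ref{T4} concerns single bubbles only, so it does not show that all blow-up is of type I under the opposite curvature condition.

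\medskip
{\bf Notation.} From now on $n\ge5$, $p=\frac{n+2}{n-2}$ and $\gamma=\frac{n-4}2$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. A dot stands for $d/dt$, and $\int_+$ for the integral over $\R^n_+=\{y_n>0\}$.

\section{Scheme of the proof}

We treat both theorems at once. Let $d=n+k$. If $k\ge1$, assume that $\Omega$ and $u$ are invariant under the action of $O(k+1)$ on $z'$, where $z=(z',z'')\in\R^{k+1}\times\R^{n-1}$, and put
\[
x=\pi(z)=(|z'|,z''),\quad D=\pi(\Omega),\quad
\Sigma=\pi(\pp\Omega)\cap\{x_1>0\},\quad b(x)=\frac k{x_1}e_1 .
\]
If $k=0$, let $\pi$ be the identity, $D=\Omega$, $\Sigma=\pp\Omega$ and $b=0$. In both cases, near a point of $\Sigma$ problem \eqref{P} reads
\begin{equation}\label{Q}
u_t=\Delta u+b\cdot\nabla u+|u|^{p-1}u\ \text{ in }D,\qquad
\pp_\nu u+\beta u=0\ \text{ on }\Sigma .
\end{equation}
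With $H$ and $\nu$ now referring to $\Sigma\subset\R^n$, define
\begin{equation}\label{sigma}
\sigma(q)=\beta-\frac{n-2}{2(n-1)}\big(H(q)+2\,b(q)\cdot\nu(q)\big),\qquad q\in\Sigma .
\end{equation}

\begin{theorem}\label{T3}
Let $q_1,\dots,q_J\in\Sigma$ be distinct points with $\sigma(q_j)>0$. For every small $T>0$ there are a positive invariant solution $u$ of \eqref{P} and functions $\la_j(t)>0$, $\xi_j(t)\in\Sigma$, such that
\begin{equation}\label{profile}
\Big|u-\sum_jU_{\la_j,\xi_j}\Big|\le C\sum_j\big(\la_j+|x-\xi_j|\big)^{-\gamma}
\quad\text{in }D\times(0,T),
\end{equation}
$|\xi_j(t)-q_j|\le C(T-t)$, and $\la_j(t)/(T-t)\to c_n\sigma(q_j)$ as $t\to T$.
\end{theorem}

\begin{theorem}\label{T4}
Let $u$ be a classical solution of \eqref{Q}, of any sign, in a neighborhood of $q\in\Sigma$ for $t<T<\infty$. Suppose there are continuous functions $\la(t)>0$, $\xi(t)\in\Sigma$ with $\la\to0$, $\xi\to q$ as $t\to T$, and
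\begin{equation}\label{one}
\big(\la+|x-\xi|\big)^{\frac{n-2}2}\,|u-U_{\la,\xi}|\to0
\quad\text{as }(x,t)\to(q,T).
\end{equation}
Then $\sigma(q)\ge0$ and $\la(t)/(T-t)\to c_n\sigma(q)$ as $t\to T$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Since $\gamma<\frac{n-2}2$, estimate \eqref{profile} shows that the blow-up set is $\bigcup_j\pi^{-1}(q_j)$ and that $\|u\|_{L^\infty}\sim\alpha_n(\min_j\la_j)^{-(n-2)/2}$. For the unit ball $H=n-1$ and $b\cdot\nu=k$, so $\sigma=\beta-\beta_*$. The choice $J=1$, $q_1=e_1$ gives Theorem \ref{T2}.

Let $k=0$. As $\gamma(p+1)<n$, \eqref{profile} bounds $u$ in $L^{p+1}$. The energy
\[
\frac12\int_\Omega|\nabla u|^2+\frac\beta2\int_{\pp\Omega}u^2-\frac1{p+1}\int_\Omega u^{p+1}
\]
is nonincreasing, so $u$ is bounded in $H^1$ near $T$. Away from the points $q_j$, $u(\cdot,t)$ converges locally uniformly to a function $u_*\le C\sum_j|x-q_j|^{-\gamma}$. By the $L^{p+1}$ bound the convergence also holds in $L^p$. Moreover $u_*\in L^m$ for some $m>p+1=\frac n2(p-1)$. In such a space the problem has a local solution, classical for positive times. This is proved in \cite{We}, using only the $L^a$--$L^b$ estimates of the heat semigroup, which hold under our boundary condition. Joining that solution to $u$ at time $T$ gives the extension.
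\end{proof}

Let us explain the mechanism. The bubble $U_{\la,\xi}$ with $\xi\in\Sigma$ fails to solve \eqref{Q} because of the curvature, the coefficient $\beta$ and the drift. In the variable $y=(x-\xi)/\la$ each of these errors has relative size $\la$. So has the time derivative of the bubble if $\dot\la$ is of order one. Projecting on the dilation mode $Z_0$ leads to
\begin{equation}\label{ode}
\dot\la\approx-c_n\sigma .
\end{equation}
A bounded background has relative size $\la^{(n-2)/2}\ll\la$, so its sign is irrelevant. In contrast, the solutions in \cite{S,DMW1,H,DMWZZ} rely on a change of sign.

In Section \ref{S3} we compute the error and its projection. In Section \ref{S4} we derive equations for $\la$, $\xi$ and the coefficient of the unstable mode of the bubble. Section \ref{S5} contains the main estimate: a remainder that is small in the scale invariant sense is smaller by a full factor $\la+|x-\xi|$, provided the unstable coefficient is under control. Theorem \ref{T4} is deduced in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}.

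\section{The first approximation and its error}\label{S3}

We use two classical facts on the operator $L=\Delta+pU^{p-1}$ in $\R^n$; see \cite{BE,CDM,CMR}.
\begin{itemize}
\item The bounded solutions of $L\psi=0$ are the linear combinations of $Z_0$ and $Z_i=\pp_{y_i}U$, $1\le i\le n$.
\item As a self-adjoint operator in $L^2(\R^n)$, $L$ has a simple eigenvalue $\mu>0$, and the rest of its spectrum lies in $(-\infty,0]$. The eigenfunction $Y>0$ is radial and decays exponentially together with its derivatives.
\end{itemize}
By evenness in $y_n$ we have $\int_+YZ_i=0$ for $0\le i\le n-1$.

In Sections \ref{S3}--\ref{S6} we work near a fixed $q\in\Sigma$. After a rigid motion, $q=0$ and locally
\[
D=\{x_n>h(x')\},\qquad h(0)=0,\quad\nabla h(0)=0,\quad\Delta h(0)=H(q).
\]
The field $b$ is smooth near $0$, and $b_n(0)=-b(q)\cdot\nu(q)$. Points of $\Sigma$ are written $\xi=(\xi',h(\xi'))$. Constants $C$ depend only on $n$, $\beta$ and the geometry near $q$, unless stated otherwise.

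Let $\zeta_0(y)=\chi(|y|)$ and $\zeta_i=y_i\zeta_0$ for $1\le i\le n-1$. The matrix
\[
\mathcal G=\Big(\int_+Z_j\zeta_i\Big)_{0\le i,j\le n-1}
\]
is diagonal by parity. It is invertible because $Z_0>0$ and $U'<0$ for $0<|y|<1$. We fix the parameters by the conditions
\begin{equation}\label{orth}
\int_D(u-U_{\la,\xi})\,\zeta_i\Big(\frac{x-\xi}\la\Big)\,dx=0,\qquad0\le i\le n-1 .
\end{equation}

\begin{lemma}\label{Lmod}
There are $\theta_0,c>0$ with the following property. Let $\la_0+|\xi_0|\le\theta_0$, and let $u$ be a continuous function with $|u-U_{\la_0,\xi_0}|\le\theta\la_0^{1-n/2}$ in $D\cap B_{2\la_0}(\xi_0)$, where $\theta\le\theta_0$. Then \eqref{orth} has exactly one solution with $|\la-\la_0|+|\xi-\xi_0|\le c\la_0$. It depends smoothly on $u$, and
\[
|\la-\la_0|+|\xi-\xi_0|\le C\theta\la_0,\qquad
|U_{\la,\xi}-U_{\la_0,\xi_0}|\le C\theta\,U_{\la_0,\xi_0}.
\]
\end{lemma}

\begin{proof}
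Rescale so that $\la_0=1$. The left side of \eqref{orth} is then a function of $(\la,\xi')$ with bounded second derivatives. At $(1,\xi_0')$ its value is $O(\theta)$ and its Jacobian is $\mathcal G+O(\theta_0)$. The implicit function theorem applies.
\end{proof}

Given $\la(t)$ and $\xi(t)$, put
\[
\epsilon=u-U_{\la,\xi},\qquad\rho=\la+|x-\xi|,\qquad y=\frac{x-\xi}\la .
\]
Let $0<r\le\delta$, with $\delta$ small. We call a solution $u$ of \eqref{Q} \emph{$(\delta,r)$-close to a bubble} on a time interval if there are continuous $\la,\xi$ satisfying \eqref{orth} and
\begin{equation}\label{close}
\la+|\xi|\le\delta r,\qquad
|\epsilon|\le\delta\rho^{1-\frac n2}\ \text{ in }\overline D\cap\overline B_{2r}.
\end{equation}
By Lemma \ref{Lmod}, $\la$ and $\xi$ are $C^1$ in the interior of the interval. We measure the remainder by
\[
M(t)=\max_{x\in\overline D,\ |x|\le2r}\rho^\gamma|\epsilon|,\qquad
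N(t)=\max_{x\in\overline D,\ r\le|x|\le2r}\rho^\gamma|\epsilon| .
\]
In $B_{2r}$ the remainder solves
\begin{equation}\label{eps}
\begin{aligned}
\epsilon_t&=\Delta\epsilon+b\cdot\nabla\epsilon+V\epsilon
+\la^{-\frac n2}\big[\dot\la Z_0(y)+(\dot\xi+b)\cdot\nabla U(y)\big]&&\text{in }D,\\
\pp_\nu\epsilon+\beta\epsilon&=\la^{1-\frac n2}g&&\text{on }\Sigma,
\end{aligned}
\end{equation}
where
\[
V=p\int_0^1|U_{\la,\xi}+\theta\epsilon|^{p-1}d\theta,\qquad
g=-\frac{U'(|y|)}{|y|}\,\frac{y\cdot\nu}\la-\beta U(y).
\]
Let $\vartheta=\min\{1,p-1\}$. From $U_{\la,\xi}\le C\rho^{1-n/2}$ and \eqref{close} we get
\begin{equation}\label{V}
|V-pU_{\la,\xi}^{p-1}|\le C\delta^\vartheta\rho^{-2}.
\end{equation}
On $\Sigma$ we have $|(x-\xi)\cdot\nu(x)|\le C|x-\xi|^2$, hence
\begin{equation}\label{g}
|y\cdot\nu|\le C\la|y|^2,\qquad|g|\le CU(y).
\end{equation}
As $\la+|\xi|\to0$, the domain $D_t=(D-\xi)/\la$ converges locally smoothly to $\R^n_+$. By Taylor's formula, $g$ converges locally uniformly to
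\[
g_0(y')=-\frac{U'(|y'|)}{2|y'|}\,D^2h(0)[y',y']-\beta U(y',0).
\]

The next computation identifies the coefficient in \eqref{ode}.

\begin{lemma}\label{Lproj}
We have
\[
\int_{\R^{n-1}}g_0Z_0\,dy'+\int_+\big(b(0)\cdot\nabla U\big)Z_0
=c_n\sigma(q)\int_+Z_0^2 .
\]
\end{lemma}

\begin{proof}
Let $\omega=|y|^2/(1+|y|^2)$, so that $|y|U'=-(n-2)\omega U$ and $Z_0=\frac{n-2}2(1-2\omega)U$. Under the probability measure $I^{-1}U^2dy'$ on $\R^{n-1}$, $\omega$ has the Beta distribution with parameters $(\frac{n-1}2,\frac{n-3}2)$. Its first two moments are $\frac{n-1}{2(n-2)}$ and $\frac{n+1}{4(n-2)}$. Integrating over $\R^{n-1}$ we find
\[
\int UZ_0=-\frac I2,\qquad
\int|y|U'Z_0=\frac{n-2}2I,\qquad
\int|y|^2U'^2=\frac{(n-2)(n+1)}4I .
\]
The spherical average of $D^2h(0)[y',y']$ is $\frac{H(q)}{n-1}|y'|^2$. Thus
\[
\int_{\R^{n-1}}g_0Z_0=\frac I2\Big(\beta-\frac{n-2}{2(n-1)}H(q)\Big).
\]
The tangential components of $b(0)$ do not contribute, by parity. For radial $f$ one has $\int_+y_nf=\frac1{n-1}\int_{\R^{n-1}}|y|^2f$, and therefore
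\[
\int_+Z_nZ_0=\frac{n-2}2\int_+U\pp_{y_n}U+\int_+y_nU'^2
=\frac{n-2}4\Big(\frac{n+1}{n-1}-1\Big)I=\frac{n-2}{2(n-1)}I .
\]
The left side in the statement is thus $\frac I2\sigma(q)$, and $\frac I2=c_n\int_+Z_0^2$.
\end{proof}

\section{Equations for the parameter functions}\label{S4}

In this section $u$ is $(\delta,r)$-close to a bubble. The rescaled remainder $\phi(y,t)=\la^\gamma\epsilon(\xi+\la y,t)$ satisfies
\begin{equation}\label{phi}
|\phi|\le M(1+|y|)^{-\gamma},\qquad\la|\phi|\le\delta .
\end{equation}
For a smooth function $\psi(y)$ supported in $|y|\le r/\la$, set
\[
P_\psi(t)=\int_{D_t}\phi\psi\,dy
=\la^{\gamma-n}\int_D\epsilon\,\psi\Big(\frac{x-\xi}\la\Big)dx .
\]
We differentiate the last expression, use \eqref{eps} and $\gamma+2=\frac n2$, and integrate by parts. This gives
\begin{equation}\label{test}
\la^2\dot P_\psi=\int_{D_t}\Big(\phi L\psi+\big[\dot\la Z_0+(\dot\xi+b)\cdot\nabla U\big]\psi\Big)
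+\int_{\pp D_t}\big(g\psi-\phi\,\pp_\nu\psi\big)+\mathcal R_\psi,
\end{equation}
where
\begin{align*}
\mathcal R_\psi={}&\int_{D_t}\phi\Big[(\la^2V-pU^{p-1})\psi-\la\,{\rm div}_y(b\psi)
+\la\dot\la\big((\gamma-n)\psi-y\cdot\nabla\psi\big)-\la\dot\xi\cdot\nabla\psi\Big]\\
&+\la\int_{\pp D_t}(b\cdot\nu-\beta)\phi\psi .
\end{align*}
Let $m_\psi$ be the maximum of $|\phi|$ on the support of $\psi$, and let $\|\psi\|=\sup(1+|y|)^{n+2}(|\psi|+|\nabla\psi|)$. Then
\begin{equation}\label{R}
|\mathcal R_\psi|\le C\|\psi\|\,m_\psi\Big((\la m_\psi)^\vartheta+\la(1+|\dot\la|+|\dot\xi|)\Big).
\end{equation}

We measure the unstable mode by
\[
a(t)=P_{Y_\delta}(t),\qquad Y_\delta(y)=\chi(\delta|y|)Y(y).
\]
This test function is admissible since $1/\delta\le r/\la$.

\begin{lemma}\label{Lrough}
There are a constant $C_1$ and a function $\eta(\delta)\to0$ as $\delta\to0$, independent of $r$ and $u$, such that for small $\delta$
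\begin{gather}
|\dot\la|+|\dot\xi|\le C_1\min\{1+M,\ \delta/\la\},\label{speed}\\
|\la^2\dot a-\mu a|\le C_1+\eta(\delta)M .\label{a}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{orth}, $P_{\zeta_i}\equiv0$. Let $m=\max_{|y|\le1}|\phi|$, so that $m\le M$ and $\la m\le\delta$. Note that $|\dot\xi_n|\le C\delta|\dot\xi'|$. With $\psi=\zeta_i$, \eqref{test}, \eqref{R} and \eqref{g} give
\[
\big|\mathcal G\,(\dot\la,\dot\xi')\big|\le C(1+m)+C\delta(|\dot\la|+|\dot\xi'|).
\]
Hence $|\dot\la|+|\dot\xi|\le C(1+m)$. Since $\la\le\delta$, this yields \eqref{speed}.

Now take $\psi=Y_\delta$, and let $o(1)$ refer to $\delta\to0$. The norm $\|Y_\delta\|$ is bounded, so \eqref{R} and \eqref{speed} give $\mathcal R_\psi=o(1)M$. The decay of $Y$ gives $\int\phi LY_\delta=\mu a+o(1)M$. As $Y_\delta$ is radial, \eqref{g} gives $\int_{\pp D_t}\phi\,\pp_\nu Y_\delta=O(\la)M$. For $0\le i\le n-1$ we have $\int_{D_t}Z_iY_\delta=\int_+Z_iY+o(1)=o(1)$. Together with the bound on $\dot\xi_n$, this shows that the terms with $\dot\la$ and $\dot\xi$ are $o(1)(1+M)$. The terms with $b$ and $g$ are bounded. This proves \eqref{a}.
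\end{proof}

When $M$ is bounded, \eqref{ode} holds after a small correction of $\la$.

\begin{lemma}\label{Lscale}
Given $K\ge1$, $\ve>0$ and $r$, there are $R,\la_*,C_*>0$ with the following property. Let
\[
\psi=\chi(|y|/R)Z_0,\qquad\tilde\la=\la-\frac{\la^2P_\psi}{\int_+Z_0^2}.
\]
At all times at which $M\le K$ and $\la+|\xi|\le\la_*$,
\[
|\tilde\la-\la|\le C_*\la^2,\qquad\Big|\frac{d\tilde\la}{dt}+c_n\sigma(q)\Big|\le\ve .
\]
\end{lemma}

\begin{proof}
Fix $R\ge1$, and let $o(1)$ refer to $\la+|\xi|\to0$ with $K,R$ fixed. By \eqref{phi}, $P_\psi$ is bounded, which gives the first inequality. By \eqref{speed}, $|\dot\la|+|\dot\xi|\le CK$. Therefore $\mathcal R_\psi=o(1)$, and $\int_{\pp D_t}\phi\,\pp_\nu\psi=o(1)$ by \eqref{g}. The term of \eqref{test} containing $\dot\xi$ is $o(1)$, because $\dot\xi_n=o(1)$ and $\int_+Z_i\psi=0$ for $1\le i\le n-1$.

Since $LZ_0=0$, the function $L\psi$ is supported in $R/2\le|y|\le R$ and is $O(R^{-n})$ there. Thus $|\int\phi L\psi|\le CKR^{-\gamma}$. In the remaining terms we replace $D_t,b,g$ by $\R^n_+,b(0),g_0$, with an error $o(1)$. We then replace $\psi$ by $Z_0$, with an error $O(KR^{4-n})$. Lemma \ref{Lproj} gives
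\[
\la^2\dot P_\psi=\big(\dot\la+c_n\sigma(q)\big)\int_+Z_0^2+O(KR^{-\gamma})+o(1).
\]
As $\la\dot\la P_\psi=o(1)$, we obtain
\[
\frac{d\tilde\la}{dt}=-c_n\sigma(q)+O(KR^{-\gamma})+o(1).
\]
It remains to choose $R$ large, and then $\la_*\le r/R$ small.
\end{proof}

\section{Estimating the remainder}\label{S5}

This section is devoted to the following a priori estimate.

\begin{prop}\label{main}
There are $\delta_0,C_0>0$ such that, if $r\le\delta\le\delta_0$ and $u$ is $(\delta,r)$-close to a bubble on $[t_0,t_1]$, then
\[
\max_{[t_0,t_1]}M\le C_0\Big(1+M(t_0)+\max_{[t_0,t_1]}N+\max_{[t_0,t_1]}|a|\Big).
\]
\end{prop}

The constant $C_0$ does not depend on $\delta$, $r$ or the length of the interval. The proof rests on a Liouville property, in which the decay is too slow for a direct projection on the kernel of $L$.

\begin{lemma}\label{Liou}
Let $v$ be continuous in $\R^n\times(-\infty,0]$ and even in $y_n$. Suppose that, in the sense of distributions,
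\[
v_s=Lv+\sum_{i=0}^{n-1}f_i(s)Z_i,\qquad|v|\le(1+|y|)^{-\gamma},
\]
with $f_i\in L^\infty(-\infty,0)$. If $\int vY=0$ and $\int v\zeta_i=0$ for all $s$ and $0\le i\le n-1$, then $v=0$.
\end{lemma}

\begin{proof}
The $m$-th space derivatives of the source term are $O((1+|y|)^{2-n-m})$, and $n-2\ge\gamma+2$. Interior estimates in backward parabolic cylinders of radius comparable to $1+|y|$ give
\begin{equation}\label{decay}
|\nabla^mv|\le C_m(1+|y|)^{-\gamma-m},\qquad m\ge0 .
\end{equation}
Since $LZ_i=0$, the function $w=L^2v$ solves $w_s=Lw$. As $\gamma+4>\frac n2$, it is bounded in $H^2(\R^n)$ uniformly in $s$. Moreover $\int wY=\mu^2\int vY=0$. We have $w(s)=e^{\tau L}w(s-\tau)$ for every $\tau>0$, and $L\le0$ on $Y^\perp$. The spectral theorem gives $\|Lw(s)\|_{L^2}\le C/\tau$. Hence $L^3v=0$.

Next suppose that a function $\psi$ satisfies \eqref{decay} and $L^2\psi=0$. Then $L\psi$ is a combination of $Z_0,\dots,Z_n$. On the other hand $\int Z_iL\psi=0$ for every $i$, because integration by parts on $B_R$ leaves boundary terms of size $R^{-\gamma}$. Thus $L\psi=0$.

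Applying this to $\psi=Lv$ and then to $\psi=v$, we find $Lv=0$. By evenness, $v(\cdot,s)$ is a combination of $Z_0,\dots,Z_{n-1}$. It vanishes since $\mathcal G$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose the statement is false. Then there are solutions $u_j$, numbers $r_j\le\delta_j\to0$ and time intervals, with initial times $t_{0,j}$, on which
\begin{equation}\label{contra}
M_j:=\max M\ge j\big(1+M(t_{0,j})+\max N+\max|a|\big).
\end{equation}
Let $\rho^\gamma|\epsilon|$ attain the value $M_j$ at $(x_j,t_j)$. By \eqref{contra}, $|x_j|<r_j$. Put $\rho_j=\rho(x_j,t_j)$ and $\xi_j=\xi(t_j)$. From \eqref{close},
\begin{equation}\label{key}
M_j\rho_j\le\delta_j,\qquad\rho_j\le(1+\delta_j)r_j .
\end{equation}

\medskip
\noindent{\it Step 1. Rescaling.} For $t=t_j+\rho_j^2s$ and $-S_j\le s\le0$, where $S_j=(t_j-t_{0,j})/\rho_j^2$, define
\[
v_j(y,s)=\frac{\rho_j^\gamma}{M_j}\,\epsilon(\xi_j+\rho_jy,t),\qquad
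\ell_j(s)=\frac{\la(t)}{\rho_j},\qquad e_j(s)=\frac{\xi(t)-\xi_j}{\rho_j}.
\]
By \eqref{speed} and \eqref{key}, $|\ell_j'|+|e_j'|\le CM_j\rho_j\to0$. Along a subsequence, $\ell_j\to\ell\in[0,1]$ and $e_j\to0$ uniformly for bounded $s$. We have
\begin{equation}\label{vj}
|v_j|\le(\ell_j+|y-e_j|)^{-\gamma},
\end{equation}
and $|v_j(y_j,0)|=1$ at a point with $|y_j|=1-\ell_j(0)$. At $s=-S_j$, \eqref{vj} holds with an additional factor $1/j$.

The rescaled domains converge to $\R^n_+$, and \eqref{eps} becomes
\[
\pp_sv_j=\Delta v_j+\rho_jb\cdot\nabla v_j+\rho_j^2Vv_j+F_j,\qquad
\pp_\nu v_j+\rho_j\beta v_j=G_j,
\]
where
\[
F_j=\frac{\ell_j^{-n/2}}{M_j}\big[\dot\la Z_0+(\dot\xi+b)\cdot\nabla U\big]\Big(\frac{y-e_j}{\ell_j}\Big).
\]
By \eqref{speed} and \eqref{g},
\[
|F_j|\le\frac{C\ell_j^{\gamma}}{(\ell_j+|y-e_j|)^{n-2}},\qquad
|G_j|\le\frac C{M_j}\,\frac{\ell_j^{\gamma+1}}{(\ell_j+|y-e_j|)^{n-2}} .
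\]

\medskip
\noindent{\it Step 2. Passing to the limit.} In this step ``locally'' means on compact sets, which must avoid $y=0$ if $\ell=0$. The functions $v_j$, the coefficients and the data are locally bounded, and $G_j\to0$ locally uniformly. We use the local H\"older and energy estimates for the conormal problem \cite{LSU}.

If $S_j$ stays bounded, we first subtract locally the solution of the homogeneous problem with the initial values of $v_j$. It is $O(1/j)$ by the maximum principle, and the difference is uniformly H\"older continuous up to the initial time. In this case we extend $v_j$ by zero for $s<-S_j$.

If $r_j/\rho_j$ stays bounded, we may assume that it tends to some $R\ge1$, and then $\ell=0$. In this case $v_j$ is defined on sets converging to $\{|y|<2R\}\cap\R^n_+$. By \eqref{contra} it tends to zero in $R<|y|<2R$, and we extend its limit by zero.

In all cases a subsequence converges locally uniformly to a function $v$, defined for all $s\le0$, which is a weak solution of the limit equation with $\pp_{y_n}v=0$ on $\pp\R^n_+$. We reflect $v$ evenly. Then
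\[
|v|\le(\ell+|y|)^{-\gamma},\qquad v\not\equiv0,
\]
the second property because $|v_j(y_j,0)|=1$ and $|y_j|\to1-\ell$.

\medskip
\noindent{\it Step 3. The case $\ell=0$.} Here $F_j\to0$ locally, since $\gamma>0$, and $\rho_j^2V\to0$ by \eqref{V}. So $v$ solves the heat equation for $y\ne0$. Cutting a test function off in $|y|<\ve$ produces an error $O(\ve^{n-2-\gamma})$, hence $v$ solves it in all of $\R^n$. For every $\tau>0$,
\[
|v(\cdot,s)|=|e^{\tau\Delta}v(\cdot,s-\tau)|\le e^{\tau\Delta}|y|^{-\gamma}\le C\tau^{-\gamma/2}.
\]
Thus $v=0$, a contradiction.

\medskip
\noindent{\it Step 4. The case $\ell>0$.} By \eqref{V}, $\rho_j^2V\to pU_{\ell,0}^{p-1}$. The bounded functions $\dot\la/M_j$ and $\dot\xi'/M_j$ converge weakly-$*$ along a subsequence, while $\dot\xi_n/M_j$ and $b/M_j$ tend to zero. Therefore $\ell^\gamma v(\ell y,\ell^2s)$ satisfies the equation and the bound in Lemma \ref{Liou}. It is orthogonal to the $\zeta_i$ by \eqref{orth}. It is orthogonal to $Y$ by dominated convergence, because $a/M_j\to0$. Hence $v=0$, which is again a contradiction.
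\end{proof}

\section{Determining the blow-up rate}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{one} and Lemma \ref{Lmod}, for $t$ near $T$ we may modify $\la$ and $\xi$ by $o(\la)$ so that \eqref{orth} holds. This affects neither \eqref{one} nor the conclusion. Fix $\delta\le\delta_0$ with
\[
C_0\eta(\delta)\le\mu/4,\qquad C_1\delta\le\mu/4 .
\]
By \eqref{one}, there are $r$ and $t_0$ such that $u$ is $(\delta,r)$-close to a bubble on $[t_0,T)$. Then $N\le2\delta/r$. Let $A(t)=\max_{[t_0,t]}|a|$. Proposition \ref{main} and \eqref{a} give
\begin{equation}\label{MA}
M\le C_2+C_0A,\qquad|\la^2\dot a-\mu a|\le C_2+\frac\mu4A,
\end{equation}
where $C_2$ depends on $u$ but not on $t$.

We claim that $A$ is bounded. Otherwise there is a time $t_1$ with $|a(t_1)|=A(t_1)\ge4C_2/\mu$. Introduce $s=\int_{t_1}^t\la^{-2}dt'$. Whenever $|a|=A\ge4C_2/\mu$, \eqref{MA} gives
\[
\frac{d|a|}{ds}\ge\frac\mu2|a| .
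\]
So $|a|$ keeps increasing, and this inequality holds for all $t\ge t_1$. On the other hand, by \eqref{speed},
\[
\Big|\frac{d}{ds}\log\la\Big|=\la|\dot\la|\le\frac\mu4 .
\]
Since $\la\to0$, it follows that $s\to\infty$ as $t\to T$, and that $\la|a|\ge ce^{\mu s/4}\to\infty$. But $\la|a|\le C\delta$ by \eqref{phi}. This proves the claim.

By \eqref{MA}, $M$ is bounded. Given $\ve>0$, Lemma \ref{Lscale} applies for all $t$ close to $T$. Since $\tilde\la\to0$, integration from $t$ to $T$ gives
\[
\big|\tilde\la(t)-c_n\sigma(q)(T-t)\big|\le\ve(T-t).
\]
As $\tilde\la/\la\to1$ and $\ve$ is arbitrary, $\la/(T-t)\to c_n\sigma(q)$. In particular $\sigma(q)\ge0$.
\end{proof}

\section{Choosing the initial condition}\label{S7}

We now prove Theorem \ref{T3}. The results of Sections \ref{S3}--\ref{S5} are applied separately near each $q_j$, in the coordinates adapted to that point. The corresponding quantities are denoted by $\la_j,\xi_j,a_j,M_j,N_j$. We take $\delta_0,C_0,C_1,\eta$ valid for all $j$, and write $\kappa_j=c_n\sigma(q_j)>0$.

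\medskip
\noindent{\it Step 1. The constants.} Fix a smooth radial function $\tilde Y$ supported in $2<|y|<3$, with $\int_+\tilde YY=1$. Let
\[
C_3=\max(1+|y|)^\gamma|\tilde Y|,\qquad C_4=2C_0(4+2C_3).
\]
Choose $\delta\le\min\{\delta_0,\frac16\}$ with $C_4\eta(\delta)\le\mu/8$, and set
\[
B=1+8C_1/\mu,\qquad K=1+C_4B,\qquad\Lambda=4C_1(1+K).
\]
Decreasing $\delta$ if necessary, we have
\begin{equation}\label{const}
C_1+\eta(\delta)K\le\mu B/4 .
\end{equation}
Next choose $r\le\delta$ so small that $3rK\le\delta$ and $3(3r)^\gamma\le1$, and that the balls $B_{4r}(q_j)$ are disjoint and, if $k\ge1$, contained in $\{x_1>0\}$. Let $\tilde\la_j$ be given by Lemma \ref{Lscale} with this $K$ and $\ve=\kappa_j/16$. The time $T$ is chosen last, and $o(1)$ refers to $T\to0$.

\medskip
\noindent{\it Step 2. A family of initial conditions.} Let $\mathcal Q=[-1,1]^{(n+1)J}$. For ${\bf x}=({\bf x}_j^0,\dots,{\bf x}_j^n)_j\in\mathcal Q$ put
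\[
\la_j^0=\kappa_jT\big(1+\tfrac12{\bf x}_j^0\big),\qquad
(\xi_j^0)'=2\Lambda T({\bf x}_j^1,\dots,{\bf x}_j^{n-1}),
\]
and
\[
u_0=\sum_j\chi\Big(\frac{|x-q_j|}{4r}\Big)
\Big[U_{\la_j^0,\xi_j^0}+2B{\bf x}_j^n\,(\la_j^0)^{-\gamma}\,\tilde Y\Big(\frac{x-\xi_j^0}{\la_j^0}\Big)\Big].
\]
For small $T$ this function is nonnegative, because $\gamma<\frac{n-2}2$. The solution $u$ of \eqref{P} with initial value $u_0\circ\pi$ is invariant, and positive for $t>0$.

The supports of $\tilde Y$ and $\zeta_i$ are disjoint, so \eqref{orth} holds at $t=0$ with the parameters $\la_j^0,\xi_j^0$. We continue them in time by Lemma \ref{Lmod}. Define $X(t)\in\R^{(n+1)J}$ by
\[
X_j^0=4\,\frac{\tilde\la_j-\kappa_j(T-t)}{\kappa_j(T-t)},\qquad
X_j^i=\frac{(\xi_j')_i}{\Lambda(T-t)}\quad(1\le i\le n-1),\qquad
X_j^n=\frac{a_j}B,
\]
and let $|X|$ be its maximum norm. Uniformly in ${\bf x}$,
\begin{equation}\label{init}
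X(0)=2{\bf x}+o(1),\qquad M_j(0)\le2C_3B .
\end{equation}

\medskip
\noindent{\it Step 3. The solution stays close to the bubbles while $|X|\le2$.} Let $\mathcal O_r$ be the set of $z\in\overline\Omega$ with $|\pi(z)-q_j|\ge r$ for all $j$. Suppose that on an interval $[0,t']$ with $t'<T$ we have $|X|\le2$ and
\begin{equation}\label{boot}
\la_j\le2\kappa_jT,\qquad M_j\le K,\qquad u\le2\ \text{ in }\mathcal O_r .
\end{equation}
We claim that for small $T$ all three inequalities in \eqref{boot} are strict on $[0,t']$.

First, $\la_j+|\xi_j-q_j|=o(1)$, so $\rho\le3r$ in $B_{2r}(q_j)$. As $3rK\le\delta$, $u$ is $(\delta,r)$-close to a bubble near each $q_j$. Lemma \ref{Lscale} and $|X_j^0|\le2$ give
\begin{equation}\label{lam}
\tfrac13\kappa_j(T-t)\le\la_j\le\tfrac53\kappa_j(T-t).
\end{equation}

Second, $U_{\la_j,\xi_j}=o(1)$ in $\mathcal O_r$, so $N_j\le3(3r)^\gamma\le1$. Proposition \ref{main} and \eqref{init} give
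\[
M_j\le C_0(2+2C_3B+2B)\le C_4B/2<K .
\]

Third, \eqref{boot} implies $u\le C_5$ in $\mathcal O_{r/2}$, with $C_5$ independent of $T$, while $u_0=o(1)$ there. Take a smooth invariant function $\Theta\ge0$ on $\overline\Omega$ with $\pp_\nu\Theta=0$ on $\pp\Omega$, $\Theta=0$ in $\mathcal O_r$, and $\Theta=1$ outside $\mathcal O_{r/2}$. For small $r$, a sum of radial functions of the Fermi coordinates at the points $q_j$ will do. Since $u_t-\Delta u\le C_5^p$ in $\mathcal O_{r/2}$ and $\beta\ge0$, comparison in this set yields
\[
u\le\tfrac12+C_5\Theta+\big(C_5^p+C_5\|\Delta\Theta\|_{L^\infty}\big)t .
\]
Hence $u\le1$ in $\mathcal O_r$ for small $T$, and the claim is proved.

The inequalities \eqref{boot} hold at $t=0$. Together with \eqref{lam}, they keep $u$ bounded on $[0,t']$ and allow Lemma \ref{Lmod} to be applied again. By continuity, the solution and the parameters exist and satisfy \eqref{boot} as long as $t<T$ and $|X|\le2$.

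\medskip
\noindent{\it Step 4. The topological argument.} While $|X|\le2$, Lemma \ref{Lscale}, \eqref{speed}, \eqref{a} and \eqref{const} give
\[
\big|(T-t)\dot X_j^i-X_j^i\big|\le\tfrac14\quad(0\le i\le n-1),\qquad
\big|\la_j^2\dot X_j^n-\mu X_j^n\big|\le\tfrac\mu4 .
\]
Consequently $|X|$ is strictly increasing whenever $\frac12\le|X|\le2$.

Suppose that for every ${\bf x}\in\mathcal Q$ there is a first time $t({\bf x})\in[0,T)$ at which $|X|\ge1$. The solution depends continuously on $u_0$ in $C(\overline\Omega)$. By the strict monotonicity just proved, $t({\bf x})$ is continuous. So is the map
\[
\Phi({\bf x})=X(t({\bf x})),
\]
which does not vanish in $\mathcal Q$. For ${\bf x}\in\pp\mathcal Q$, \eqref{init} gives $t({\bf x})=0$ and $\Phi({\bf x})=2{\bf x}+o(1)$. Hence $\Phi$ has Brouwer degree one and must vanish somewhere, a contradiction.

It follows that for some ${\bf x}$ we have $|X|<1$ on $[0,T)$, and then \eqref{boot} and \eqref{lam} hold on $[0,T)$. The bounds \eqref{boot} give \eqref{profile}, and $|X|<1$ gives $|\xi_j-q_j|\le C(T-t)$. Finally, near $q_j$,
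\[
\rho^{\frac{n-2}2}|\epsilon|\le K\rho\to0\quad\text{as }(x,t)\to(q_j,T).
\]
Theorem \ref{T4} therefore applies, and $\la_j/(T-t)\to c_n\sigma(q_j)$. This completes the proof of Theorem \ref{T3}. \qed

\end{document}
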